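\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[pdfencoding=auto]{hyperref}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\crys}{crys}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On $p$-ranks and Newton polygons of hypersurface sections]
{On $p$-ranks and Newton polygons of smooth hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smooth hypersurface sections of large degree $d$ of an arbitrary
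smooth projective variety of dimension $n\ge 2$ in characteristic $p>0$.
We construct a smooth section in each degree so that the resulting sequence is
asymptotically supersingular: the slopes of the middle crystalline cohomology
concentrate at $(n-1)/2$.
We prove that almost every integer between zero and the geometric genus
is the $p$-rank of a smooth section.
In both results the error term saves a power of $d$.
We also show that the $p$-rank strata have the expected codimension up to $O(d^{n-1})$.
For ordinary abelian varieties, ordinary K3 surfaces and toric varieties
the codimension is exactly the expected one,
and all $p$-ranks above an explicit bound occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The $p$-rank of a smooth projective variety $Y$ in characteristic $p>0$
is the stable rank of its Hasse-Witt matrix,
that is, of the Frobenius map on the top cohomology of $\cO_Y$.
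It lies between $0$ and the geometric genus $p_g(Y)$.
Koblitz \cite{Ko} proved that the Hasse-Witt matrix of a general complete intersection
in a projective space is invertible.
He also considered the general hypersurface section of a given variety,
and he began the study of the stratification of a family by the $p$-rank.
Illusie \cite{IOrd} proved that a general complete intersection is ordinary,
so that its Newton polygon is as low as possible.

These results describe the general member of a linear system.
The complementary problem is to find out which $p$-ranks and Newton polygons
occur for the special smooth members.
For abstract curves the answer for the $p$-rank is known.
Faber and van der Geer \cite{FG} showed that all $p$-ranks occur in all genera,
on strata of the expected codimension,
and Glass and Pries \cite{GP} did the same for hyperelliptic curves in odd characteristic.

At the supersingular end, the known constructions use varieties with many automorphisms.
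Shioda and Katsura \cite{SK} showed that the Fermat hypersurface of degree $d$
is supersingular when $-1$ is a power of $p$ modulo $d$.
Van der Geer and van der Vlugt \cite{GV} used Artin-Schreier coverings
to obtain supersingular curves of all genera for $p=2$.
For Fermat surfaces and related families in arbitrary degree,
Griffon \cite{Gr} and Ulmer \cite{Ul} used the fact that
the valuations of Jacobi sums are on average close to the middle value.
Their arguments decompose the cohomology under a large group.
No such decomposition is available for the hypersurface sections of an arbitrary variety.

In this paper, we solve the problem of $p$-ranks to first order in the degree
for every smooth projective variety, and we show that the supersingular Newton polygon
is always reached in the limit.
Let $X\subset\bP^N$ be smooth and connected of dimension $n\ge2$
over an algebraically closed field of characteristic $p$.
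A smooth section of degree $d$ has middle Betti number asymptotic to $d^n\deg X$
and geometric genus $p_g$ asymptotic to $d^n\deg X/n!$.

We construct a smooth section $Y_d$ of each degree $d\ge2$ with the following property.
For every $\epsilon>0$ there is $\delta>0$ such that all but $O(d^{n-\delta})$ of the slopes
of $H^{n-1}_{\crys}(Y_d)$ differ from $(n-1)/2$ by less than $\epsilon$
(Theorem \ref{thm:slopes}).
When $n\ge3$, it follows that $X$ has smooth sections of every large degree
whose Witt vector cohomology is not finitely generated.

We then prove that all but $O(d^{n-1}+d^{\theta})$ of the integers in $[0,p_g]$
are $p$-ranks of smooth sections of degree $d$ (Theorem \ref{thm:main}), where
\[
	\theta=\log_p\binom{n+p-1}{n}<n.
\]
Every component of the locus of sections of $p$-rank at most $s\le p_g$
has codimension $p_g-s+O(d^{n-1})$.
When $X$ is an ordinary abelian variety, an ordinary K3 surface or a toric variety,
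the terms $O(d^{n-1})$ disappear from both statements (Corollary \ref{cor:exact}).
To our knowledge, neither of the two main theorems was known for arbitrary $X$,
even for curves on a surface.

The sections $Y_d$ are given by equations $\sum_{i=0}^n x_iy_i^{d-1}=0$
with linear forms $x_i,y_i$.
The main step is an estimate for an iterate of Frobenius in an explicit monomial basis.
We take about $\log_p d$ iterations.
At that scale the equations of $X$ cost only a power of $\log d$,
and the number of small slopes is controlled by the $p$-adic digits of $n+1$ integers.
The framework is Dwork's \cite{Dw}, and we separate the monomials by their support
as in Adolphson-Sperber \cite{AS}.
The use of digit sums goes back to Stickelberger's theorem
and to Moreno-Moreno \cite{MM}.
To obtain the intermediate $p$-ranks we join $Y_d$ to the general section
by a chain of strata. The length of the chain is estimated by combining purity
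with a statement on complete subvarieties, a method which we take from
Oort \cite{Oo} and Faber-van der Geer \cite{FG}.

The paper is arranged in the following way.
In \S \ref{sect:prelim}, we recall the facts on stable ranks and slopes that we use.

In \S \ref{sect:fermat}, we define the sections of Fermat type.
We prove that smooth ones exist in every degree and we bound their $p$-ranks.

In \S \ref{sect:dwork}, we bound the number of small slopes in the zeta function
of a variety defined by equations of bounded degree and one further equation with few terms.

In \S \ref{sect:newton}, we apply this bound to crystalline cohomology
and to Witt vector cohomology.

In \S \ref{sect:strata}, we estimate the codimension of the $p$-rank strata
and prove the existence theorem for $p$-ranks.

We stress that our answer is asymptotic.
We do not decide which of the lowest $O(d^\theta)$ values occur as $p$-ranks,
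and for general $X$ we do not locate the other $O(d^{n-1})$ possible exceptions.
Nor do we claim that $Y_d$ is supersingular.
The number of missing $p$-ranks is $O(d^{n-1})$ whenever $\theta\le n-1$,
for instance if $p=2$ and $n\ge3$.
We do not know whether this bound holds for curves on a surface.

\subsection*{Notations}
The letter $k$ denotes an algebraically closed field of characteristic $p>0$,
and $X\subset\bP^N_k$ is a smooth connected projective variety of dimension $n\ge2$
with canonical sheaf $\omega_X$.
We write $P_d$ for the complete linear system $|\cO_X(d)|$, $d\ge1$,
and call its members the sections of degree $d$.
We put $h^i(\mathcal{F})=\dim_kH^i(X,\mathcal{F})$.

The valuation $v$ on $\mathbb{C}_p$ is normalized by $v(p)=1$.
The Teichm\"uller lift of an element $c$ of a finite field is written $[c]$.
The set $\bN$ contains $0$, and $|b|$ is the sum of the entries of a vector $b$.
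Slopes, zeros and poles are counted with multiplicity.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Stable rank}
Let $V$ be a finite dimensional $k$-vector space with a $p$-linear endomorphism $\Phi$.
Its stable rank is $\min_e\dim_k\Phi^e(V)$.
The stable rank is additive in exact sequences,
and it equals the dimension of the $\bF_p$-vector space of vectors fixed by $\Phi$.

\begin{defn}
(1) For a projective $k$-scheme $Z$, we denote by $\sigma^i(Z)$
the stable rank of Frobenius on $H^i(Z,\cO_Z)$.
The $p$-rank of $Y\in P_d$ is $\sigma(Y):=\sigma^{n-1}(Y)$.

(2) Let $D$ be an effective divisor on $X$, possibly zero.
The $p$-th power map preserves the ideal sheaf $\cO_X(-D)$.
We denote by $\rho(D)$ its stable rank on $H^n(X,\cO_X(-D))$.
\end{defn}

\begin{lem}
\label{lem:rho}
(1) If $D\le D'$, then $\rho(D)\le\rho(D')$.

(2) For $Y\in P_d$ we have $\sigma(Y)=\rho(Y)+\sigma^{n-1}(X)-\sigma^n(X)$.

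(3) Let $g_1,\ldots,g_n$ be a separating transcendence basis of $k(X)$ over $k$,
and let $D$ be the polar divisor of $d\log g_1\wedge\cdots\wedge d\log g_n$.
Then $\rho(D)>0$.
\end{lem}

\begin{proof}
(1) The cokernel of $\cO_X(-D')\to\cO_X(-D)$ has support of dimension less than $n$.
Hence the induced map on $H^n$ is surjective. It commutes with Frobenius.

(2) The exact sequence
\begin{align*}
	H^{n-1}(X,\cO_X(-Y))\to H^{n-1}(X,\cO_X)&\to H^{n-1}(Y,\cO_Y)\\
	&\to H^n(X,\cO_X(-Y))\to H^n(X,\cO_X)\to0
\end{align*}
is compatible with Frobenius.
On the first term, the $e$-th iterate of Frobenius factors through
$H^{n-1}(X,\cO_X(-p^eY))$.
This group is zero for large $e$ by Serre duality and Serre vanishing.
So the first term has stable rank zero, and the formula follows by additivity.

(3) Under Serre duality, Frobenius on $H^n(X,\cO_X(-D))$ is adjoint to
the Cartier operator on $H^0(X,\omega_X(D))$.
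The given form is nonzero and is fixed by the Cartier operator.
Therefore Frobenius is not nilpotent.
\end{proof}

\subsection{Purity}
The following lemma is well known.
We include the proof because we also need the covering in (3).

\begin{lem}
\label{lem:purity}
(cf. \cite{Oo}, \cite{Zi})
Let $Z$ be an integral $k$-scheme of finite type
and $\mathcal{V}$ a vector bundle on $Z$ with a $p$-linear endomorphism $\Phi$.
Let $r$ be the maximum of the stable ranks of the fibers.

(1) The stable rank is lower semicontinuous.
In particular, the set $Z^\circ$ where it equals $r$ is open and dense.

(2) Every irreducible component of $Z\setminus Z^\circ$ has codimension one in $Z$.

(3) If $r>0$, the pullback of $\mathcal{V}$ to some finite \'etale covering of $Z^\circ$
has a nowhere vanishing section.
\end{lem}

\begin{proof}
Let $G$ be the subgroup scheme of the total space of $\mathcal{V}$ defined by $\Phi(x)=x$.
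Locally it is given by equations $x_i=\sum_ja_{ij}x_j^p$,
so it is affine and \'etale over $Z$.
In particular its zero section is open and closed.
Hence the $\bF_p$-linearly independent $m$-tuples form
an open and closed subscheme $G_{(m)}$ of the $m$-fold fiber power of $G$ over $Z$.
The image of the \'etale map $G_{(m)}\to Z$ is the set where the stable rank is at least $m$.
This proves (1).

The map $G_{(r)}\to Z^\circ$ is a torsor under $GL_r(\bF_p)$, which gives (3).
Since $G_{(r)}$ is affine over $Z$, so is its quotient $Z^\circ$.
The complement of a dense open subscheme whose inclusion is affine
is pure of codimension one (\cite{EGA} 21.12.7). This proves (2).
\end{proof}

\subsection{Slopes}
\label{subsect:slopes}
For a smooth projective variety $Y$ over a perfect field,
$H^i_{\crys}(Y)$ denotes the crystalline cohomology with $p$ inverted.

\begin{defn}
Let $V$ be a scheme of finite type over $\bF_Q$.
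The slope of $\alpha\in\mathbb{C}_p^\times$ is $v(\alpha)/v(Q)$.
We denote by $\nu(V,\lambda)$ the total number of reciprocal zeros and reciprocal poles
of slope at most $\lambda$ of the zeta function $Z(V,T)$.
\end{defn}

If $V$ is the disjoint union of locally closed subschemes $V_i$,
then $\nu(V,\lambda)\le\sum_i\nu(V_i,\lambda)$.
We use the following known results.

(a) Let $Y$ be smooth and projective over $\bF_Q$.
Then $Z(Y,T)$ is the alternating product of the reversed characteristic polynomials
of the $Q$-Frobenius on the spaces $H^i_{\crys}(Y)$.
They agree with the $\ell$-adic polynomials, and no two of them have a common root
(\cite{De}, \cite{KM}).
Consequently the isocrystal $H^i_{\crys}(Y)$ has at most $\nu(Y,\lambda)$
slopes less than or equal to $\lambda$.

(b) In a smooth projective family over an integral scheme of finite type over $\bF_p$,
the slopes of $H^i_{\crys}$ of the geometric fibers are constant
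on a dense open subset of the base (\cite{Ka}, \cite{Cr}).

(c) Let $Y\in P_d$ be smooth.
By Poincar\'e duality, the slopes of $H^{n-1}_{\crys}(Y)$ lie in $[0,n-1]$
and are symmetric about $(n-1)/2$.
By the weak Lefschetz theorem, the Betti numbers $b_i(Y)$ with $i\ne n-1$
do not depend on $d$.
The Chern class formula for the Euler characteristic and the Riemann-Roch theorem give
\begin{equation}
\label{eq:betti}
	b_{n-1}(Y)=d^n\deg X+O(d^{n-1}),\qquad
	|\chi(\cO_Y)|=\frac{d^n\deg X}{n!}+O(d^{n-1}).
\end{equation}

\section{Sections of Fermat type}
\label{sect:fermat}

\subsection{Construction}

\begin{defn}
Let $d\ge2$. A section $Y\in P_d$ is of Fermat type if it is defined on $X$ by a form
\[
	f=\sum_{i=0}^nx_iy_i^{d-1},
\]
where $x_0,\ldots,x_n,y_0,\ldots,y_n$ are linear forms on $\bP^N$.
\end{defn}

It is essential that the number of terms is $n+1$ and not $N+1$.

\begin{lem}
\label{lem:smooth}
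For every $d\ge2$ there is a smooth section of Fermat type of degree $d$.
\end{lem}

\begin{proof}
Since $\dim X=n$, we can choose $y_0,\ldots,y_n$ without common zero on $X$.
The inclusion of $X$ and the map $(y_0^{d-1}:\cdots:y_n^{d-1})$
define a closed immersion $X\to\bP^N\times\bP^n$.
Compose it with the Segre embedding.
The hyperplane sections for the resulting embedding are the divisors
$\sum_ix_iy_i^{d-1}=0$ with arbitrary linear forms $x_i$.
A general one is smooth by Bertini's theorem.
\end{proof}

\subsection{Bound for the \texorpdfstring{$p$}{p}-rank}
Put $B:=\binom{n+p-1}{n}$ and $\theta:=\log_pB$.
The integer $B$ counts the elements of $\{0,\ldots,p-1\}^n$ whose sum is at most $p-1$.
As $n\ge2$, we have $\theta<n$.

\begin{prop}
\label{prop:small}
If $Y\in P_d$ is of Fermat type, then
\[
	\sigma(Y)\le\sigma^{n-1}(X)+h^0(\omega_X(n+2))\,B\,d^{\theta}.
\]
\end{prop}

\begin{proof}
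Let $q=p^e$ be the least power of $p$ with $q\ge d$.
We identify $\cO_X(-d)$ with $\cO_X(-Y)$ by multiplication by $f$.
Then the $e$-th iterate of Frobenius becomes the map
\[
	\Phi^e:H^n(X,\cO_X(-d))\to H^n(X,\cO_X(-d)),\qquad \xi\mapsto f^{q-1}\xi^q.
\]
Here $\xi^q\in H^n(X,\cO_X(-qd))$ is the image of $\xi$ under the $q$-th power map of sheaves.

Set $T_i=x_iy_i^{d-1}$.
The form $f^{p-1}$ is a linear combination of $B$ monomials in $T_0,\ldots,T_n$.
Hence $f^{q-1}=\prod_{j<e}(f^{p-1})^{p^j}$ is a linear combination of
at most $B^e$ monomials $T^u$ with $|u|=q-1$.
For each of them we write $T^u=g_u^qg'_u$ with
\[
	g_u=\prod_{i=0}^ny_i^{\lfloor(d-1)u_i/q\rfloor}.
\]
We have
\[
	\deg g_u>\frac{(d-1)(q-1)}{q}-(n+1)>d-n-3.
\]
The map $\xi\mapsto T^u\xi^q=g'_u(g_u\xi)^q$ factors through $H^n(X,\cO_X(\deg g_u-d))$.
By Serre duality this space has dimension at most $h^0(\omega_X(n+2))$.
Summing over $u$, we obtain
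\[
	\rho(Y)\le\dim_k\operatorname{Im}\Phi^e\le h^0(\omega_X(n+2))B^e.
\]
Since $B^e\le Bd^\theta$, the claim follows from Lemma \ref{lem:rho} (2).
\end{proof}

\section{Slope estimate for an equation with few terms}
\label{sect:dwork}

In this section we fix integers $n\ge2$, $M\ge0$, $r\ge0$, $d_0\ge1$
and a real number $\epsilon$ with $0<\epsilon\le(n-1)/2$. We set
\[
	\lambda=\frac{n-1}{2}-\epsilon,\qquad
	\lambda'=\frac{n-1}{2}-\frac{3\epsilon}{4},\qquad
	\delta=\frac{\epsilon^2}{(n+1)^2\log p}.
\]
Note that $0\le\lambda<\lambda'$ and $0<\delta<1$.

Let $q=p^e$ with $e\ge1$, and let $Q=p^a$ where $a$ is a positive multiple of $e$.
We consider polynomials $f_0,\ldots,f_r\in\bF_Q[z_1,\ldots,z_M]$ such that
\[
	f_0=\sum_{i=0}^nc_iz^{\alpha_i}\quad(c_i\in\bF_Q,\ |\alpha_i|\le q),
	\qquad \deg f_j\le d_0\quad(1\le j\le r).
\]
Let $V\subset\mathbb{G}_m^M$ be their common zero scheme.
The implied constants in this section depend only on $p,n,M,r,d_0$ and $\epsilon$.
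In particular they do not depend on $e$, on $Q$ or on the polynomials.

\subsection{Digit weights}
For $m\ge1$ and $u\in\bN$, we define
\[
	w_m(u):=\min\Bigl\{\sum_{i<m}j_i\Bigm| j_i\in\bN,\ \sum_{i<m}j_ip^i=u\Bigr\}.
\]
The function $w_m$ is subadditive and satisfies $w_m(u)\le u$.
In a minimal representation we have $j_i<p$ for $i<m-1$.
So, if $w$ denotes the sum of the digits in base $p$,
\begin{equation}
\label{eq:weight}
	w_m(u'+p^mu'')=w(u')+pu''\qquad(0\le u'<p^m,\ u''\in\bN).
\end{equation}
Hoeffding's inequality \cite{Ho}, applied to $e$ independent uniform digits, says that
\begin{equation}
\label{eq:hoeffding}
	\#\bigl\{0\le u<q\bigm| w(u)\le(p-1)e(\tfrac12-\tau)\bigr\}\le q\exp(-2e\tau^2)
	\qquad(\tau\ge0).
\end{equation}

We recall Dwork's splitting function (\cite{Dw} \S 4).
Let $\gamma\in\mathbb{C}_p$ be a zero of $\sum_{i\ge0}x^{p^i}/p^i$ with $v(\gamma)=1/(p-1)$,
and put
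\[
	E(x)=\exp\Bigl(\sum_{i\ge0}\frac{(\gamma x)^{p^i}}{p^i}\Bigr),\qquad
	E_m(x)=\prod_{i=0}^{m-1}E(x^{p^i}).
\]
The coefficient of $x^u$ in $E(x)$ has valuation at least $u/(p-1)$.
Hence the coefficient of $x^u$ in $E_m(x)$ has valuation at least $w_m(u)/(p-1)$.
The map $c\mapsto E_m([c])$ is a nontrivial additive character of $\bF_{p^m}$.

\subsection{Dwork's matrices}
We introduce variables $t_0,\ldots,t_r$ and write
\[
	\sum_{j=0}^rt_jf_j=\sum_{j=0}^r\sum_{\mu\in\cT_j}c_\mu t_jz^{\alpha_\mu},
\]
where the finite index sets $\cT_j$ are disjoint, $\cT_0=\{0,\ldots,n\}$,
and $|\alpha_\mu|\le d_0$ for $\mu\notin\cT_0$. Put
\[
	G_m(z,t):=\prod_{j=0}^r\prod_{\mu\in\cT_j}E_m([c_\mu]t_jz^{\alpha_\mu}).
\]
For $\xi=(b,l)\in\mathbb{Z}^M\times\mathbb{Z}^{r+1}$,
let $G_m[\xi]$ be the coefficient of $z^bt^l$ in $G_m$.
It vanishes unless $\xi$ lies in the cone
\[
	\mathcal{C}:=\{(b,l)\in\mathbb{R}_{\ge0}^M\times\mathbb{R}_{\ge0}^{r+1}\mid
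	|b|\le ql_0+d_0(l_1+\cdots+l_r)\}.
\]

\begin{defn}
For $I\subset\{0,\ldots,r\}$, let $S_I$ be the set of integral points $(b,l)$ of $\mathcal{C}$
such that $l_j>0$ for $j\in I$ and $l_j=0$ for $j\notin I$.
We define a matrix $A_{I,m}$, with rows $\xi'=(b',l')\in S_I$ and columns $\xi=(b,l)\in S_I$, by
\[
	A_{I,m}(\xi',\xi):=\gamma^{|l|-|l'|}G_m[p^m\xi'-\xi].
\]
We write $G_m^{(i)}$ and $A_{I,m}^{(i)}$ for the series and the matrix
obtained by replacing each $c_\mu$ with $c_\mu^{p^i}$.
\end{defn}

Each row has only finitely many nonzero entries.
Expanding the product, we write $A_{I,m}(\xi',\xi)$ as a finite sum.
Its terms are indexed by the families $u=(u_\mu)$ of nonnegative integers with
\begin{equation}
\label{eq:terms}
	\sum_{\mu\in\cT_j}u_\mu=p^ml'_j-l_j\quad(0\le j\le r),\qquad
	\sum_\mu u_\mu\alpha_\mu=p^mb'-b.
\end{equation}
The term indexed by $u$ has valuation at least $\sum_{j\in I}\omega_j$, where
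\begin{equation}
\label{eq:omega}
	\omega_j:=\frac{1}{p-1}\Bigl(\sum_{\mu\in\cT_j}w_m(u_\mu)+l_j-l'_j\Bigr).
\end{equation}

\begin{lem}
\label{lem:omega}
We have $\omega_j\ge m+l'_j-1$ for every $j\in I$.
\end{lem}

\begin{proof}
By (\ref{eq:terms}), the subadditivity of $w_m$ and (\ref{eq:weight}),
\[
	\sum_{\mu\in\cT_j}w_m(u_\mu)+(l_j-1)\ge w_m(p^ml'_j-1)=m(p-1)+p(l'_j-1).
\]
Subtract $l'_j-1$ and divide by $p-1$.
\end{proof}

Thus all entries in the row $(b',l')$ have valuation at least $|l'|$.
There are finitely many rows with a given value of $|l'|$.
Hence $A_{I,m}$ has integral entries and is the matrix of a completely continuous operator.
By \cite{Se}, its Fredholm determinant
\[
	\det(1-TA_{I,m})=\exp\Bigl(-\sum_{i\ge1}\Tr(A_{I,m}^i)\frac{T^i}{i}\Bigr)
\]
is an entire function, and the coefficient of $T^h$ is, up to sign,
the convergent sum of the principal minors of size $h$.

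\begin{lem}
\label{lem:product}
We have $A_{I,m+m'}=A_{I,m'}^{(m)}A_{I,m}$.
\end{lem}

\begin{proof}
By definition $G_{m+m'}(z,t)=G_m(z,t)\,G_{m'}^{(m)}(z^{p^m},t^{p^m})$.
For $\xi,\xi''\in S_I$ this gives
\[
	G_{m+m'}[p^{m+m'}\xi''-\xi]
	=\sum_{\xi'}G_{m'}^{(m)}[p^{m'}\xi''-\xi']\,G_m[p^m\xi'-\xi],
\]
where $\xi'=(b',l')$ runs over all integral vectors.
If the second factor is nonzero, then $\xi'\in\mathcal{C}$ and $l'_j>0$ for $j\in I$.
If the first factor is nonzero, then $l'_j\le0$ for $j\notin I$.
So only the vectors $\xi'\in S_I$ contribute.
\end{proof}

\begin{lem}
\label{lem:trace}
Let $\nu_I$ be the number of reciprocal zeros of $\det(1-TA_{I,a})$
of slope at most $|I|+\lambda$. Then
\[
	\nu(V,\lambda)\le2^{M+r+1}\sum_I\nu_I.
\]
\end{lem}

\begin{proof}
Let $i\ge1$, $m=ia$ and $Q'=p^m$. By the orthogonality of characters,
\[
	Q'^{\,r+1}\,\#V(\bF_{Q'})
	=\sum_{z\in(\bF_{Q'}^\times)^M}\ \sum_{t\in\bF_{Q'}^{r+1}}G_m([z],[t]).
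\]
The sum of $[x]^u$ over $x\in\bF_{Q'}^\times$ is $Q'-1$ if $Q'-1$ divides $u$,
and it is zero otherwise.
The sum over $x\in\bF_{Q'}$ is the same, except that it equals $Q'$ for $u=0$.
Hence the right hand side is
\[
	\sum_I(Q'-1)^{M+|I|}Q'^{\,r+1-|I|}\sum_{\xi\in S_I}G_m[(Q'-1)\xi].
\]
The inner sum is $\Tr A_{I,m}$, which equals $\Tr(A_{I,a}^i)$ by Lemma \ref{lem:product}.
We obtain
\[
	\#V(\bF_{Q^i})=\sum_IQ^{-i|I|}(Q^i-1)^{M+|I|}\Tr(A_{I,a}^i),
\]
and therefore, with suitable signs,
\[
	Z(V,T)=\prod_I\prod_{j=0}^{M+|I|}\det(1-Q^{j-|I|}TA_{I,a})^{\pm\binom{M+|I|}{j}}.
\]
Each determinant with index $I$ has at most $\nu_I$ reciprocal zeros of slope at most $\lambda$.
\end{proof}

\subsection{Exceptional rows}
We now take $m=e$.
We call a row of $A_{I,e}$ exceptional if it contains an entry
of valuation less than $e(|I|+\lambda')$.

\begin{prop}
\label{prop:rows}
The matrix $A_{I,e}$ has $O(q^{n-\delta})$ exceptional rows.
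\end{prop}

\begin{proof}
Let $\xi'=(b',l')$ be an exceptional row.
Then there are $\xi=(b,l)\in S_I$ and $u=(u_\mu)$ satisfying (\ref{eq:terms})
with $\sum_{j\in I}\omega_j<e(|I|+\lambda')$.
Every $\omega_j$ with $j\in I$ is at least $e$ by Lemma \ref{lem:omega}. Hence
\begin{equation}
\label{eq:each}
	\omega_j<e(1+\lambda')\qquad(j\in I).
\end{equation}
By Lemma \ref{lem:omega} again, $l'_j<1+e\lambda'$.
By (\ref{eq:omega}), $l_j\le l'_j+(p-1)\omega_j$.
So all entries of $l$ and $l'$ are $O(e)$.

Step 1. We count the possible rows for given $(u_0,\ldots,u_n)$.

By (\ref{eq:terms}), we have
\[
	qb'-\sum_{i=0}^nu_i\alpha_i=b+\sum_{j=1}^r\sum_{\mu\in\cT_j}u_\mu\alpha_\mu.
\]
The right hand side has nonnegative entries. Since $\xi\in\mathcal{C}$, their sum is at most
\[
	ql_0+d_0\sum_{j=1}^rl_j+d_0q\sum_{j=1}^rl'_j=O(qe).
\]
Thus $b'$ lies within distance $O(e)$ of $q^{-1}\sum_{i=0}^nu_i\alpha_i$.
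This leaves $O(e^{M+r+1})$ possibilities for $\xi'$.
If $0\notin I$, then $u_0=\cdots=u_n=0$ and the proof is finished.

Step 2. We count the possible $(u_0,\ldots,u_n)$ when $0\in I$.

Write $u_i=u'_i+qu''_i$ with $0\le u'_i<q$.
The equality $ql'_0=l_0+\sum_iu_i$ shows that $u''_i\le l'_0=O(e)$, that
\begin{equation}
\label{eq:congruence}
	u'_0+\cdots+u'_n\equiv-l_0\pmod q,
\end{equation}
and that $l'_0\le l_0+(n+1)+\sum_iu''_i$.
From the last inequality and (\ref{eq:weight}) we get
\[
	(p-1)\omega_0=\sum_{i=0}^n\bigl(w(u'_i)+pu''_i\bigr)+l_0-l'_0
	\ge\sum_{i=0}^nw(u'_i)-(n+1).
\]
Put $\eta=3\epsilon/(4(n+1))$, so that $1+\lambda'=(n+1)(\frac12-\eta)$.
By (\ref{eq:each}), there is an index $i$ with
\[
	w(u'_i)<1+(p-1)e(\tfrac12-\eta).
\]
The number of integers in $[0,q)$ with this property is $O(q\exp(-2e\eta^2))$.
For $e\ge1/\eta$ this follows from (\ref{eq:hoeffding}) with $\tau=\eta-1/e$,
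and for smaller $e$ it is trivial.
Once $l_0$, $u'_i$ and $n-1$ of the other $u'_j$ are chosen,
the remaining one is determined by (\ref{eq:congruence}).
Hence there are $O(e^{n+2}q^n\exp(-2e\eta^2))$ possibilities for $(u_0,\ldots,u_n)$.

We have $\exp(-2e\eta^2)=q^{-9\delta/8}$.
By the two steps, the number of exceptional rows is
$O(e^{M+r+n+3}q^{n-9\delta/8})$, which is $O(q^{n-\delta})$.
\end{proof}

\subsection{Number of small slopes}

\begin{thm}
\label{thm:sparse}
We have $\nu\bigl(V,\frac{n-1}{2}-\epsilon\bigr)=O(q^{n-\delta})$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:trace} it suffices to bound $h:=\nu_I$ for each $I$.
Lemma \ref{lem:product} gives a factorization
\[
	A_{I,a}=A_{I,e}^{(a-e)}\cdots A_{I,e}^{(e)}A_{I,e}
\]
into $a/e$ matrices with integral entries.
Proposition \ref{prop:rows} applies to each factor.
So there is $R=O(q^{n-\delta})$ such that each factor has at most $R$ exceptional rows.
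Its minors of size $h$ then have valuation at least $(h-R)e(|I|+\lambda')$.
By the Cauchy-Binet formula, the minors of size $h$ of $A_{I,a}$ have valuation at least
$(h-R)a(|I|+\lambda')$.
The same bound holds for the coefficient of $T^h$ in $\det(1-TA_{I,a})$.

On the other hand, by the definition of $h$, the Newton polygon of this entire function
has a vertex with abscissa $h$ and ordinate at most $ha(|I|+\lambda)$. Therefore
\[
	(h-R)(|I|+\lambda')\le h(|I|+\lambda).
\]
As $\lambda'-\lambda=\epsilon/4$, we conclude that $h\le4R(|I|+\lambda')/\epsilon$.
\end{proof}

\section{Newton polygons of sections of Fermat type}
\label{sect:newton}

\subsection{Crystalline cohomology}

\begin{thm}
\label{thm:slopes}
Let $0<\epsilon\le(n-1)/2$ and $\delta=\epsilon^2/((n+1)^2\log p)$.
There is a constant $C$, depending only on $X\subset\bP^N$ and $\epsilon$,
with the following property.
For every $d\ge2$ and every smooth section $Y\in P_d$ of Fermat type,
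at most $Cd^{n-\delta}$ slopes $\lambda$ of $H^{n-1}_{\crys}(Y)$ satisfy
\[
	\Bigl|\lambda-\frac{n-1}{2}\Bigr|\ge\epsilon.
\]
\end{thm}

\begin{proof}
Fix generators of the homogeneous ideal of $X$.
We use $x_0,\ldots,x_n,y_0,\ldots,y_n$ as additional coordinates
and embed $\bP^N$ linearly in $\bP^{N'}$, where $N'=N+2n+2$.
Then $Y$ is defined in $\bP^{N'}$ by the fixed generators, by $2n+2$ linear equations
and by the equation $\sum_ix_iy_i^{d-1}=0$, which has $n+1$ monomials.
Apart from the last one, the number $r$ of these equations and a bound $d_0$
for their degrees depend only on $X\subset\bP^N$.

Let $R\subset k$ be a finitely generated $\bF_p$-algebra containing all the coefficients.
Over a dense open subset of $\Spec R$ the equations define a smooth projective family.
By \S \ref{subsect:slopes} (b), it has a smooth fiber $Y_0$ over a finite field $\bF_Q$
such that $H^{n-1}_{\crys}(Y_0)$ and $H^{n-1}_{\crys}(Y)$ have the same slopes.
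Let $q$ be the least power of $p$ with $q\ge d$.
Slopes do not change under extension of the base field,
so we may assume that $Q$ is a power of $q$.

Decompose $\bP^{N'}$ into the $2^{N'+1}-1$ orbits of its diagonal torus.
On each orbit we set one of the nonvanishing coordinates equal to $1$.
The intersection of $Y_0$ with the orbit is then a scheme of the type
considered in \S \ref{sect:dwork}, with $M\le N'$.
Since $q<pd$, Theorem \ref{thm:sparse} gives
\[
	\nu\Bigl(Y_0,\frac{n-1}{2}-\epsilon\Bigr)=O(d^{n-\delta}),
\]
with a constant independent of $Y$, $R$ and $Q$.
By \S \ref{subsect:slopes} (a), this bounds the number of slopes
which are at most $(n-1)/2-\epsilon$.
The symmetry in \S \ref{subsect:slopes} (c) gives the same bound on the other side.
\end{proof}

\begin{cor}
\label{cor:limit}
There are smooth sections $Y_d\in P_d$, $d\ge2$, such that the Newton polygon of
$H^{n-1}_{\crys}(Y_d)$, scaled by $1/b_{n-1}(Y_d)$ in both directions,
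converges uniformly to the line segment of slope $(n-1)/2$ as $d\to\infty$.
\end{cor}

\begin{proof}
Take $Y_d$ as in Lemma \ref{lem:smooth}.
The distance from the scaled polygon to the segment is at most
the mean of $|\lambda-(n-1)/2|$ over all slopes $\lambda$.
By Theorem \ref{thm:slopes} and (\ref{eq:betti}),
this mean is at most $\epsilon+O(d^{-\delta})$ for every small $\epsilon>0$.
\end{proof}

\begin{rem}
We can apply the corollary to a smooth complete intersection surface in $X$.
It follows that $X$ contains smooth complete intersection curves
whose genera tend to infinity and whose slopes concentrate at $1/2$.
\end{rem}

\subsection{Witt vector cohomology}
A smooth projective variety is called Hodge-Witt if all cohomology groups
of its de Rham-Witt sheaves are finitely generated over $W(k)$.

\begin{cor}
Assume $n\ge3$. If $d$ is sufficiently large and $Y\in P_d$ is smooth and of Fermat type,
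then $H^j(Y,W\cO_Y)$ is not finitely generated over $W(k)$ for some $j$.
In particular $Y$ is not Hodge-Witt.
\end{cor}

\begin{proof}
Let $m_j$ be the sum of $1-\lambda$ over the slopes $\lambda<1$ of $H^j_{\crys}(Y)$.
By \cite{ICrys} II 3.5, $H^j(Y,W\cO_Y)[1/p]$ is the part of $H^j_{\crys}(Y)$
with slopes in $[0,1)$. In particular $m_j=0$ for $j\ge n$.

Suppose that all $H^j(Y,W\cO_Y)$ are finitely generated.
Since $FV=p$, the length of the cokernel of $V$ on $H^j(Y,W\cO_Y)$
minus the length of its kernel equals $m_j$.
The exact sequence
\[
	0\to W\cO_Y\xrightarrow{V}W\cO_Y\to\cO_Y\to0
\]
then gives $\chi(\cO_Y)=\sum_j(-1)^jm_j$.
For $j<n-1$ we have $m_j\le b_j(Y)=O(1)$.
Since $(n-1)/2\ge1$, Theorem \ref{thm:slopes} gives
$m_{n-1}\le\epsilon\, b_{n-1}(Y)+Cd^{n-\delta}$.
For $\epsilon<1/n!$ and large $d$, this contradicts (\ref{eq:betti}).
\end{proof}

\section{The \texorpdfstring{$p$}{p}-rank stratification}
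\label{sect:strata}

By Lemma \ref{lem:rho} (3), there is an effective divisor $D$ on $X$ with $\rho(D)>0$.
We fix any such $D$, allowing $D=0$, and set
\begin{align*}
	\beta_d&:=h^0(\omega_X(d))+\sigma^{n-1}(X)-\sigma^n(X),\\
	\kappa_d&:=h^0(\omega_X(d))-h^0(\cO_X(d)(-D)).
\end{align*}
By Lemma \ref{lem:rho} (2), every $Y\in P_d$ satisfies
\begin{equation}
\label{eq:corank}
	\beta_d-\sigma(Y)=h^0(\omega_X(d))-\rho(Y)\ge0.
\end{equation}
The two terms in $\kappa_d$ are eventually polynomials in $d$ with the same leading term,
so $\kappa_d=O(d^{n-1})$.
For large $d$, the exact sequence in the proof of Lemma \ref{lem:rho} (2)
shows that the geometric genus of a smooth section of degree $d$ is
\[
	p_g(d)=h^0(\omega_X(d))+h^{n-1}(\cO_X)-h^n(\cO_X).
\]
Thus $\beta_d=p_g(d)+O(1)$.
We have $\beta_d=p_g(d)$ for large $d$ if Frobenius is bijective
on $H^{n-1}(X,\cO_X)$ and $H^n(X,\cO_X)$.

\subsection{Codimension of the strata}
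On $P_d$ we consider the vector bundle
\[
	\mathcal{V}:=H^n(X,\cO_X(-d))\otimes_k\cO_{P_d}(-1).
\]
It is the $n$-th direct image of the ideal sheaf of the universal divisor in $X\times P_d$,
so it carries a $p$-linear endomorphism.
Its fiber at $Y$ is $H^n(X,\cO_X(-Y))$, with stable rank $\rho(Y)$.
By Lemma \ref{lem:purity} and (\ref{eq:corank}), the sets
\[
	P_d^{\le s}:=\{Y\in P_d\mid\sigma(Y)\le s\}
\]
are closed.
For an irreducible closed subset $Z\subset P_d$, we write $\rho(Z)$ and $\sigma(Z)$
for the values at a general point of $Z$.

\begin{prop}
\label{prop:codim}
Every irreducible closed subset $Z\subset P_d$ satisfies
\[
	\codim Z\ge\beta_d-\sigma(Z)-\kappa_d.
\]
\end{prop}

\begin{proof}
Put $c=h^0(\cO_X(d))-h^0(\cO_X(d)(-D))\ge0$.
By (\ref{eq:corank}), the claim is equivalent to
\[
	\dim Z\le\rho(Z)+c-1.
\]
We prove this inequality by induction on $\rho(Z)$.

The sections $Y\ge D$ form a linear subspace of codimension $c$ in $P_d$, possibly empty.
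They satisfy $\rho(Y)\ge\rho(D)>0$ by Lemma \ref{lem:rho} (1).
If $\rho(Z)=0$, then $\rho$ vanishes on all of $Z$, so $Z$ does not meet this subspace.
Hence $\dim Z\le c-1$.

Let $\rho(Z)>0$. We may assume $\dim Z>0$.
Suppose that $\rho$ is constant on $Z$.
By Lemma \ref{lem:purity} (3), the pullback of $\mathcal{V}$ has a nonzero section
on an integral projective variety of positive dimension which is finite over $P_d$.
This is impossible, since the pullback of $\cO_{P_d}(1)$ is ample.
So $\rho$ is not constant on $Z$.
By Lemma \ref{lem:purity} (2), there is an irreducible closed subset $Z'\subset Z$
of codimension one with $\rho(Z')<\rho(Z)$.
The induction hypothesis for $Z'$ gives the inequality for $Z$.
\end{proof}

\begin{lem}
\label{lem:chain}
Let $Z\subset P_d$ be an irreducible closed subset.
There are irreducible closed subsets
\[
	P_d=Z_0\supset Z_1\supset\cdots\supset Z_m\supset Z
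\]
such that $\codim Z_j=j$ and $\sigma(Z_0)>\sigma(Z_1)>\cdots>\sigma(Z_m)=\sigma(Z)$.
\end{lem}

\begin{proof}
Suppose that $Z_j$ is constructed and that $\sigma(Z_j)>\sigma(Z)$.
Then $Z$ lies in the closed subset of $Z_j$ where the $p$-rank is less than $\sigma(Z_j)$.
Let $Z_{j+1}$ be an irreducible component of this subset which contains $Z$.
It has codimension one in $Z_j$ by Lemma \ref{lem:purity} (2).
\end{proof}

\begin{thm}
\label{thm:strata}
Let $s\le\beta_d$ be an integer. Every irreducible component $Z$ of $P_d^{\le s}$ satisfies
\[
	\beta_d-s-\kappa_d\le\codim Z\le\beta_d-s.
\]
\end{thm}

\begin{proof}
The lower bound follows from Proposition \ref{prop:codim}.
Take a chain as in Lemma \ref{lem:chain}, and let $j$ be the least index with $\sigma(Z_j)\le s$.
Then $Z\subset Z_j\subset P_d^{\le s}$, so $Z=Z_j$.
The integers $\sigma(Z_0),\ldots,\sigma(Z_{j-1})$ are distinct and lie in $[s+1,\beta_d]$.
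Hence $\codim Z=j\le\beta_d-s$.
\end{proof}

\subsection{Smooth sections of given \texorpdfstring{$p$}{p}-rank}
Theorem \ref{thm:strata} does not say that a stratum contains a smooth section.
For this we use the sections of Fermat type. Put
\[
	s_d:=\sigma^{n-1}(X)+h^0(\omega_X(n+2))\,B\,d^\theta.
\]

\begin{thm}
\label{thm:main}
Let $d\ge2$.
With at most $\kappa_d$ exceptions, every integer in $[s_d,\beta_d]$
is the $p$-rank of a smooth section of degree $d$.
In particular, the number of integers in $[0,p_g(d)]$
which are not $p$-ranks of smooth sections of degree $d$ is $O(d^{n-1}+d^\theta)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:smooth} and Proposition \ref{prop:small},
there is a smooth $Y\in P_d$ with $\sigma(Y)\le s_d$.
Apply Lemma \ref{lem:chain} to the point $Y$.
Smoothness is an open condition on $P_d$, and every $Z_j$ contains $Y$.
So a general member of $Z_j$ is smooth, and its $p$-rank is $\sigma(Z_j)$.
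In this way we obtain $m+1$ distinct $p$-ranks of smooth sections,
all lying in $[\sigma(Y),\beta_d]$.
By Proposition \ref{prop:codim},
\[
	m=\codim Z_m\ge\beta_d-\sigma(Y)-\kappa_d.
\]
Hence at most $\kappa_d$ integers of $[\sigma(Y),\beta_d]$ are missed.
The last statement follows because $s_d=O(d^\theta)$, $\kappa_d=O(d^{n-1})$
and $\beta_d=p_g(d)+O(1)$.
\end{proof}

\begin{cor}
\label{cor:exact}
Assume that there is an effective divisor $D$, possibly zero,
with $\omega_X(D)\simeq\cO_X$ and $\rho(D)>0$.
Then for every $d\ge2$ and every integer $s\in[s_d,\beta_d]$,
the set of smooth sections of degree $d$ and $p$-rank $s$
is nonempty and pure of codimension $\beta_d-s$ in $P_d$.

The assumption holds if $X$ is an ordinary abelian variety, an ordinary K3 surface
or a smooth projective toric variety. In these cases $\beta_d=p_g(d)$ for large $d$.
\end{cor}

\begin{proof}
For this choice of $D$ we have $\kappa_d=0$.
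The set in question is nonempty by Theorem \ref{thm:main}.
It is open in $P_d^{\le s}$, so its codimension is given by Theorem \ref{thm:strata}.

For an ordinary abelian variety or an ordinary K3 surface,
$\omega_X$ is trivial and Frobenius is bijective on all $H^i(X,\cO_X)$. We take $D=0$.
For a toric variety we have $H^i(X,\cO_X)=0$ for $i>0$, and we take the toric boundary as $D$.
It is the polar divisor of the invariant logarithmic $n$-form, which has no zeros.
So $\omega_X(D)$ is trivial, and $\rho(D)>0$ by Lemma \ref{lem:rho} (3).
\end{proof}

\end{document}
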